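\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ann}{\mathsf{a}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title{Persistence for Simplicial Maps by Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The annotation algorithm of Dey, Fan, and Wang computes the persistence
diagram of a monotone sequence of simplicial maps. We give a short,
self-contained proof of its correctness.

The proof rests on one fact: if a space of chains contains no nonzero cycle,
then dividing out these chains and their boundaries preserves homology. An
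insertion that kills a class performs such a cancellation in the target of the
annotation, and a vertex collapse performs one in the source. The argument
needs no theorem on edge contractions and no case analysis of cycles. It also
shows that the algorithm, designed for $\Z_2$, works over every field once
signs are supplied.
\end{abstract}

\section{Introduction}

When a complex built on data is simplified by merging vertices, the maps that
connect its successive stages are no longer inclusions. One still wants the
persistence diagram of the resulting sequence. The main result of Dey, Fan, and
Wang~\cite{DFW14} is that this diagram can be computed by attaching a vector,
called an \emph{annotation}~\cite{BCCDW12}, to every simplex and updating these
vectors through insertions and vertex collapses. Their algorithm avoids coning
off the star of a collapsed vertex. On insertions it agrees with the cohomology
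algorithm of de Silva, Morozov, and Vejdemo-Johansson~\cite{DMV11}.

The justification in~\cite{DFW14} has several layers. Annotations are
translated into cohomology bases (Proposition~3.3 there). A theorem of Attali,
Lieutier, and Salinas~\cite{ALS11} shows that a collapse satisfying the
\emph{link condition}~\cite{DEGN99} preserves the homotopy type. Two
propositions describe how annotations move before a collapse (4.4 and~4.5).
Validity of the updated annotations is checked by a case analysis on pairs of
cycles (5.1), and a second pass identifies the induced maps (5.2 and~5.3).
Later accounts such as~\cite{BDM13,BS14} refer back to this proof. Kerber and
Schreiber~\cite{KS17} and Dey, Russold, and Samaga~\cite{DRS24} obtain the same
diagram by different algorithms, which first convert the sequence into a
filtration or into a complex of presentations.

Our proof, given in Section~\ref{sec:just}, replaces these layers by two uses
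of one cancellation lemma. The key observation is that, under the link
condition, the chain map of a collapse $f$ satisfies
\[
 \ker f_\# = X+\partial X,
\]
where $X$ is spanned by the simplices containing the collapsed edge. Since $X$
contains no nonzero cycle, the collapse preserves homology. Since a valid
annotation vanishes on boundaries, it descends to the collapsed complex as soon
as it vanishes on $X$, which is just what the algorithm arranges. The equation
expressing this descent proves validity and identifies the induced map at once.

Several ingredients are known. Chain maps onto a complex with zero differential
were used for incremental homology by Gonz\'alez-D\'iaz and Real~\cite{GR}, and
for persistence in~\cite{GIJP11}. Kapulkin and Kershaw~\cite{KK26} recently
recovered the annotations of~\cite{DFW14} for inclusions in this way. We adopt
that viewpoint and claim no novelty for it. The closest work on collapses that
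we know is again~\cite{GR}, which gives explicit formulas for a homotopy
inverse of $f_\#$ and a chain homotopy. We pair simplices in the same way, but
working with the kernel spares us from constructing or checking either map.
Cancellation itself is a standard reduction of chain complexes, see
e.g.~\cite{KMS98}, and our final rank count is the usual elder
rule~\cite{EH10}. Our contribution is the reduction of the whole algorithm,
collapses included, to this one operation.

Coefficients lie in an arbitrary field $\F$. For $\F=\Z_2$ the algorithm below
is exactly that of~\cite{DFW14}, where the efficient treatment of collapses
over other fields was left open.

\section{Preliminaries and simplicial maps}

\subsection{Chain complexes}

We write a chain complex as one graded vector space $C=\bigoplus_p C_p$ with
differential $\partial$. It is \emph{acyclic} if its homology is zero. A chain
map $q$ is a \emph{quasi-isomorphism} if the map $q_*$ that it induces in
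homology is bijective. For a surjective chain map $q:C\to D$ with kernel $N$,
the sequence
$\cdots\to H_p(N)\to H_p(C)\to H_p(D)\to H_{p-1}(N)\to\cdots$
is exact~\cite[Theorem~2.16]{Hatcher}. Thus
\begin{equation}\label{eq:les}
 \text{a surjective chain map is a quasi-isomorphism if and only if its
 kernel is acyclic.}
\end{equation}
This is the only result that the correctness proof imports.

\begin{proposition}[Cancellation]\label{prop:cancel}
A surjective chain map whose kernel is $X+\partial X$, where the subspace $X$
contains no nonzero cycle, is a quasi-isomorphism.
\end{proposition}
\begin{proof}
If $x+\partial y$ is a cycle with $x,y\in X$, then $\partial x=0$, so $x=0$.
Hence the kernel is acyclic.
\end{proof}

\subsection{Simplicial maps}

All simplicial complexes are finite, and $C(K)$ is the oriented chain complex
of $K$. A simplicial map $f$ induces the chain map
$f_\#[v_0,\dots,v_p]=[f(v_0),\dots,f(v_p)]$, where a bracket with a repeated
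vertex is zero.

\begin{definition}
An \emph{elementary inclusion} is an inclusion of complexes
$K\subset K\cup\{\sigma\}$. An \emph{elementary collapse} of two distinct
vertices $(u,v)$ is the map $f:K\to f(K)$ that sends $v$ to $u$ and fixes all
other vertices.
\end{definition}

Up to renaming vertices, every simplicial map is a composite of elementary
ones. Indeed, as long as two vertices have the same image, the map factors
through their collapse. What remains is an embedding, and the missing simplices
can be inserted in order of dimension.

The input is a sequence of simplicial maps, to which we prepend the empty
complex:
\begin{equation}\label{eq:tower}
 \emptyset=K_0\xrightarrow{f_1}K_1\xrightarrow{f_2}\cdots\xrightarrow{f_n}K_n.
\end{equation}
Its \emph{persistence diagram} in dimension $p$ is the multiset of nonempty
intervals $[i,j)$, with endpoints in $\{1,\dots,n,\infty\}$, such that for all
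$s\le t$ the rank of $H_p(K_s)\to H_p(K_t)$ is the number of intervals
containing both $s$ and $t$. These numbers determine the multiset by
inclusion--exclusion.

\section{Annotations}

\begin{definition}
An \emph{annotation} of $K$ is a degree-preserving linear map
$\ann:C(K)\to A=\bigoplus_p A_p$, where $A_p=\F^{g_p}$. It is stored as one
vector per simplex. It is \emph{valid} if, for every $p$, we have
$g_p=\dim H_p(K)$ and two $p$-cycles have equal annotations exactly when they
are homologous.
\end{definition}

Give $A$ the zero differential. Homologous cycles have equal annotations
precisely when $\ann\partial=0$, that is, when $\ann$ is a chain map. The
remaining conditions say that $\ann_*:H_p(K)\to A_p$ is an injection between
spaces of equal dimension. So \emph{an annotation is valid if and only if it is
a quasi-isomorphism}. In particular, a valid annotation is surjective.

\section{Algorithm}\label{sec:alg}

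We recall the algorithm of~\cite{DFW14}, with signs added. For inclusions, the
signed version appears in~\cite{BDM13}. Start with $A=0$. At \emph{time} $i$,
split $f_i$ into elementary maps and process them in order. Each coordinate of
$A$ is stamped with the time of its creation. New coordinates are appended at
the end, so the stamps within each $A_p$ are nondecreasing.

A coordinate of $A_p$ created at time $i$ and deleted at time $j$ is reported
as the interval $[i,j)$ in dimension $p$, with $j=\infty$ if it is never
deleted. Empty intervals are discarded.

\subsection{Elementary inclusion}

Let $K'=K\cup\{\sigma\}$ with $\dim\sigma=p$, and put $b=\ann(\partial\sigma)$.
We define a linear map $T:A\to A'$ and set $\ann'(\tau)=T\ann(\tau)$ for all
$\tau\in K$. In the degrees not mentioned, $T$ is the identity.

\medskip\noindent
Case (i): $b=0$. Append a coordinate to $A_p$, and let $T$ pad each vector with
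a zero. Let $\ann'(\sigma)$ be the new unit vector.

\medskip\noindent
Case (ii): $b\ne0$. Let $b_k$ be the last nonzero entry of $b$. For
$x\in A_{p-1}$, let $Tx$ be
\[
 x-\frac{x_k}{b_k}\,b
\]
with its $k$th coordinate, which is zero, deleted. Let $\ann'(\sigma)=0$. Note
that $T$ is surjective with kernel $\F b$.

\subsection{Elementary collapse}

Let $f:K\to K'$ collapse $(u,v)$. The letter $\rho$ denotes a possibly empty
set of vertices other than $u$ and $v$, listed in a fixed order. We write
$u\rho$, $v\rho$, and $uv\rho$ for the oriented simplices obtained by
concatenation, and $\langle c,\tau\rangle$ for the coefficient of $\tau$ in a
chain $c$.

\begin{definition}
The simplices $uv\rho$ of $K$ are \emph{vanishing}. Two simplices $u\rho,v\rho$
of $K$ form a \emph{mirror pair}. The \emph{link condition} holds if
$uv\rho\in K$ for every mirror pair $u\rho,v\rho$.
\end{definition}

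This is the usual condition: the empty $\rho$ gives $uv\in K$, and the nonempty
ones give $\Lk u\cap\Lk v=\Lk uv$. The collapse is processed in three steps.

\medskip\noindent
Step 1 (insertion). Insert the simplices of
$S=\{uv\rho\notin K : u\rho,v\rho\in K\}$ in order of dimension, as elementary
inclusions.

\medskip\noindent
Step 2 (transfer). For each vanishing simplex $uv\rho$ in turn, in any order,
let $w$ be the current value of $\ann(uv\rho)$ and update
\begin{equation}\label{eq:transfer}
 \ann(\tau)\leftarrow\ann(\tau)+\langle\partial\tau,u\rho\rangle\,w
 \qquad\text{for all simplices }\tau.
\end{equation}
Only simplices having $u\rho$ as a facet are affected. Over $\Z_2$, each of
them has $w$ added to its annotation.

\medskip\noindent
Step 3 (collapse). Delete the vanishing simplices, and replace $v$ by $u$ in
the others while keeping their annotations. Call the result $\ann'$.

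\medskip
Step 1 is legitimate because every facet of $uv\rho\in S$ is $u\rho$, $v\rho$,
or some $uv\rho'$ with $\rho'\subset\rho$, and so lies in $K\cup S$. It creates
no mirror pair, so $K\cup S$ satisfies the link condition. Since $uv\rho$ and
$u\rho$ have the same image, $f$ is the inclusion $K\subseteq K\cup S$ followed
by the collapse $K\cup S\to K'$.

\section{Justification}\label{sec:just}

The algorithm thus runs through elementary inclusions and through collapses
that satisfy the link condition. We treat these in turn and then read off the
diagram.

\begin{proposition}\label{prop:incl}
Let $f:K\to K'$ be an elementary inclusion. If $\ann$ is valid, then so is
$\ann'$, and $\ann'_*f_*=T\ann_*$.
\end{proposition}
\begin{proof}
Adjoin to $A$ a generator $e$ of degree $p$ with $\partial e=b$. Extend $\ann$
to a chain map $\ann^+:C(K')\to A\oplus\F e$ by $\ann^+(\sigma)=e$. This map is
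surjective and has the same kernel as $\ann$, so it is a quasi-isomorphism
by~\eqref{eq:les}.

If $b=0$, then $\ann'=\ann^+$. If $b\ne0$, extend $T$ by $Te=0$, so that
$\ann'=T\ann^+$. The extended $T$ is a surjective chain map with kernel
$\F e+\F\,\partial e$, and $e$ is not a cycle. By
Proposition~\ref{prop:cancel} it is a quasi-isomorphism, and hence so is
$\ann'$. In both cases $\ann'f_\#=T\ann$ by definition.
\end{proof}

\begin{proposition}\label{prop:coll}
Let $f:K\to K'$ be an elementary collapse satisfying the link condition. Then
$f_*$ is bijective. If $\ann$ is valid, then Steps~2 and~3 produce a
well-defined valid annotation $\ann'$, and $\ann'_*f_*=\ann_*$.
\end{proposition}
\begin{proof}
Let $X$ be the span of the vanishing simplices. For each of them,
\begin{equation}\label{eq:bdry}
 \partial(uv\rho)\equiv v\rho-u\rho \pmod X .
\end{equation}
Consequently, for each vanishing simplex $uv\rho$,
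\begin{equation}\label{eq:coef}
 \langle\partial x,u\rho\rangle=-\langle x,uv\rho\rangle
 \qquad\text{for all }x\in X.
\end{equation}
The map $f_\#$ kills the vanishing simplices, identifies the two members of
each mirror pair, and otherwise only renames simplices. So it is surjective,
and its kernel is spanned by $X$ and the differences $v\rho-u\rho$ of mirror
pairs. By the link condition and~\eqref{eq:bdry},
\[
 \ker f_\#=X+\partial X.
\]
By~\eqref{eq:coef}, $X$ contains no nonzero cycle. Hence $f_*$ is bijective by
Proposition~\ref{prop:cancel}.

A transfer~\eqref{eq:transfer} does not change the annotation of any cycle.
By~\eqref{eq:coef}, it sets the annotation of its own vanishing simplex to zero
and leaves the other vanishing simplices alone. The annotation $\tilde\ann$
obtained after all transfers therefore agrees with $\ann$ on cycles and is zero
on $X$. Like $\ann$, it is zero on boundaries, and so it is zero on
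$\ker f_\#$. Thus
\[
 \tilde\ann=\ann'f_\#
\]
for a unique linear map $\ann'$, which is the map that Step~3 writes down. It
is a chain map because $\tilde\ann$ is one and $f_\#$ is a surjective chain
map. Passing to homology gives $\ann'_*f_*=\ann_*$, so $\ann'_*$ is bijective.
\end{proof}

\begin{theorem}\label{thm:main}
For every sequence~\eqref{eq:tower} of simplicial maps and every field $\F$,
the algorithm maintains valid annotations and reports the persistence diagram
in every dimension.
\end{theorem}
\begin{proof}
By induction and Propositions~\ref{prop:incl} and~\ref{prop:coll}, all
annotations are valid. Moreover, the isomorphisms $\ann_*$ identify
$H_p(K_s)\to H_p(K_t)$ with the degree $p$ part of the composite of the maps
$T$ used at times $s+1,\dots,t$.

Fix $p$ and $s$. Call a coordinate \emph{old} if its stamp is at most $s$, and
let $W$ be the span of the old unit vectors in the current $A_p$. At $K_s$ we
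have $W=A_p$. Each later $T$ maps the current $W$ onto the next one. This is
clear in Case~(i), as the new coordinate is not old. In Case~(ii), $T$ keeps
every unit vector except the $k$th, which it sends to a combination of
preceding ones; and if the $k$th is old, so are those.

The rank of $H_p(K_s)\to H_p(K_t)$ is therefore the number of old coordinates
of $A_p$ still present at $K_t$. This is the number of reported intervals in
dimension $p$ containing both $s$ and $t$.
\end{proof}

\paragraph{Cohomology bases.}
The cohomological form of the result in~\cite[Propositions~5.1--5.3]{DFW14}
follows by taking coordinates. Let $\phi_j$ and $\phi'_j$ be the coordinate
functions of $\ann$ and $\ann'$, where surviving coordinates keep their labels.
They are cocycles because annotations vanish on boundaries. Their classes form
bases because $\ann_*$ and $\ann'_*$ are bijective and cohomology over a field
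is dual to homology. In Case~(i) and in Proposition~\ref{prop:coll}, our
identities read $f^*[\phi'_j]=[\phi_j]$, with the new class of Case~(i) sent to
zero. In Case~(ii), for $j\ne k$ in degree $p-1$, they read
\[
 f^*[\phi'_j]=[\phi_j]-\frac{b_j}{b_k}\,[\phi_k],
\]
and the bases in other degrees correspond unchanged. The last term is missing
from~\cite[Proposition~5.2(ii)]{DFW14}, but it is needed: when an edge joins
two isolated vertices, the surviving cocycle is $1$ on both and pulls back to
$\phi_1+\phi_2$. As Theorem~\ref{thm:main} shows, this correction does not
affect the algorithm or its output.

\section{Application to coning}

Finally, we recover the advantage over coning asserted in~\cite{DFW14}. There,
an elementary collapse $f:K\to K'$ is simulated by inclusions into
\[
 \hat K=K\cup(u*\overline{\St v})=K\cup\{u\rho,\ uv\rho : v\rho\in K\}.
\]

\begin{proposition}
Let $m$ be the number of simplices $v\rho\in K$ with $u\rho\notin K$. Coning
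inserts $|S|+2m$ simplices, whereas the annotation algorithm inserts $|S|$. The
inclusions $\iota:K\to\hat K$ and $\iota':K'\to\hat K$ satisfy
$f_*=(\iota'_*)^{-1}\iota_*$.
\end{proposition}
\begin{proof}
Let $v\rho\in K$. If $u\rho\in K$, then $uv\rho$ is new exactly when it lies in
$S$. Otherwise both $u\rho$ and $uv\rho$ are new. This gives the count. The
collapse $h:\hat K\to K'$ of $(u,v)$ satisfies the link condition, so $h_*$ is
bijective by Proposition~\ref{prop:coll}. The last claim follows from
$h\iota'=\mathrm{id}$ and $h\iota=f$.
\end{proof}

\section{Conclusions}

Once a valid annotation is viewed as a quasi-isomorphism $C(K)\to A$, the
algorithm has a brief description. An insertion adjoins one generator to each
side, and then cancels the new generator of $A$ against its boundary if that
boundary is nonzero. A collapse cancels the vanishing simplices of $C(K)$
against their boundaries, after the transfers have cleared their annotations.
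Over a general field a transfer touches the same simplices as over $\Z_2$, and
only the signs in~\eqref{eq:transfer} are new. We have not revisited the
approximation bounds for Rips filtrations in~\cite[Section~6]{DFW14}, which are
a separate application.

\end{document}
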